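\documentclass[amsmath,amssymb,aps,pra,reprint,nofootinbib]{revtex4-1}
\usepackage{bm}
\newcommand{\Fe}{$^{57}$Fe}
\newcommand{\geff}{g_{aN}^{\rm eff}}
\newcommand{\um}{\mu{\rm m}}

\begin{document}
\numberwithin{equation}{section}

\title{Probing the axion-nucleon coupling alone with a M\"ossbauer foil
in axion helioscopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helioscopes see the 14.4\,keV axion line of solar \Fe{} only through the
product $g_{a\gamma}\geff$, and in vacuum they lose sensitivity above a few
tens of meV. We show that a magnetized $10\,\um$ foil of enriched iron at the
entrance of the bore removes both restrictions. Its M\"ossbauer resonance
converts axions coherently into photons that keep the axion direction and are
focused by the telescope. With published instrument parameters, the projected
reach is $\geff=2.4\times10^{-7}$ for BabyIAXO and $9.8\times10^{-8}$ for IAXO.
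It needs no photon coupling and holds for all masses up to 78\,eV. The IAXO
value is 19 times below the solar bound and 30 times below the best direct
limit from \Fe{} absorption. A laminated converter brings IAXO+ to
$5.4\times10^{-8}$. We also derive an upper limit on the yield of any planar
converter, which the laminate approaches within a factor 1.23 in the coupling.
\end{abstract}

\maketitle

\section{Introduction}

The Peccei-Quinn solution of the strong CP problem~\cite{PQ} implies a light
pseudoscalar, the axion~\cite{WW}. We use this name for axion-like particles as
well. The interactions that matter here are
\begin{equation}
\mathcal L_{\rm int}=-\tfrac14 g_{a\gamma}aF_{\mu\nu}\tilde F^{\mu\nu}
-ia\sum_{N=p,n}g_{aN}\bar N\gamma_5N .
\end{equation}
Through the second term, thermally excited \Fe{} nuclei in the sun radiate a
narrow axion line at 14.4\,keV~\cite{HaxtonLee,Moriyama}.

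There are two main ways to look for this line. The first converts the axions in
a magnetic field, as in a helioscope~\cite{Sikivie}. CAST carried out such a
search~\cite{CAST}, and Di Luzio \emph{et al.}~\cite{DiLuzio} worked out the
reach of BabyIAXO, IAXO and IAXO+. Conversion in the solar atmosphere has since
given limits from X-ray satellites~\cite{NuSTAR,XSM}, which approach the IAXO
projection for $m_a\lesssim10^{-6}$\,eV. All these signals vanish with
$g_{a\gamma}$ and decohere at large mass. In particular, the evacuated
helioscopes of Ref.~\cite{DiLuzio} do not reach the standard QCD axion models
through this line.

The second way, proposed by Moriyama~\cite{Moriyama}, is resonant absorption in
a laboratory \Fe{} target. It needs only the nucleon coupling. However, the
photons are sought in all directions and can escape only from a thin foil. The
detector must then be as large as the target, and the limits remain weaker than
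the solar bound~\cite{DerbinFe}.

In this work we combine the two methods. In a magnetized foil, the nuclei
excited by an axion can radiate collectively along the axion direction. A foil
that covers the whole helioscope aperture therefore feeds the same small focal
spot as the magnet does.

The closest earlier work is that of Flambaum, Samsonov, Tran Tan and
Budker~\cite{Flambaum}. They described coherent axion-photon conversion by
forward scattering on atoms, and noted that the formalism covers nuclear states.
They also pointed out that the sublevels must be split (see
also~\cite{TranTan}) and suggested phase-correcting plates. They estimated
effective fields for optical transitions and left the efficiency of a detector
open. The photon side of our calculation is the standard theory of nuclear
forward scattering~\cite{NFS,Rohlsberger}. To our knowledge, the application to
the solar line, the yield including resonant reabsorption, its upper limit and
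the resulting sensitivities are new.

Section~\ref{sec:conv} derives the conversion amplitude and the upper limit.
Section~\ref{sec:bounds} collects the existing bounds and projections.
Section~\ref{sec:sens} gives the sensitivities, and Sec.~\ref{sec:concl}
concludes. The converter efficiencies are evaluated in
Appendix~\ref{app:eta}.

\section{Axion-photon conversion in a nuclear resonance}
\label{sec:conv}

\subsection{Effective coupling and solar flux}

We adopt the branching ratio and total flux of Ref.~\cite{DiLuzio}, which are
based on the matrix elements of Ref.~\cite{Avignone}. With
$g\equiv\geff=0.16\,g_{ap}+1.16\,g_{an}$, they are
\begin{equation}
\frac{\Gamma_a}{\Gamma_\gamma}=2.32\,g^2,\qquad
\Phi_a=5.06\times10^{23}\,g^2\ {\rm cm^{-2}s^{-1}} .
\end{equation}
The natural width of the level, $\Gamma=4.67$\,neV, is far below the Doppler
width of the solar line. We thus need only the spectral flux $\Phi_a'$ at the
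laboratory resonance energy $\omega_0$.

Each solar shell contributes a Gaussian of width
$\sigma=\omega_0\sqrt{T/m_{\rm Fe}}\le2.3$\,eV. The gravitational redshift and
the motion of the Earth displace it by less than 0.25\,eV. Using the largest
width and displacement for every shell gives the conservative value
\begin{equation}
\Phi_a'=8.7\times10^{22}\,g^2\ {\rm cm^{-2}s^{-1}eV^{-1}} .
\label{eq:flux}
\end{equation}

\subsection{Mixing in a magnetized foil}

The $1/2^-\to3/2^-$ transition is M1, with a negligible E2 admixture. The photon
couples to the nuclear magnetic moment, and $\nabla a$ couples to the nucleon
spins. Both operators are axial vectors. By the Wigner-Eckart theorem, their
matrix elements between the two multiplets are proportional. In terms of the
transition moment $\bm m$,
\begin{equation}
H=-\bm m\cdot(\bm B+\xi\nabla a),\qquad
\xi^2=\frac{2\Gamma_a}{\Gamma_\gamma}=4.64\,g^2 .
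\end{equation}
The factor 2 appears because $\Gamma_\gamma$ sums over two polarizations and
$\Gamma_a$ over one. We have assumed $m_a\ll\omega_0$.

The coherent nuclear magnetization is
$\bm M=(2/\omega)\,\chi\,(\bm B+\xi\nabla a)$. In terms of the detuning
$x=(\omega-\omega_0)/\Gamma$, the response has the usual
form~\cite{NFS,Rohlsberger}
\begin{equation}
\chi(x)=-\lambda\sum_j\frac{\bm e_j\bm e_j^\dagger}{x-x_j+i\gamma_j/2},
\qquad \sum_j\bm e_j\bm e_j^\dagger=\openone .
\label{eq:chi}
\end{equation}
Here $j$ labels the hyperfine lines, with positions $x_j$, widths $\gamma_j$ in
units of $\Gamma$, and transition vectors $\bm e_j$. The sum rule holds because
the two ground sublevels are equally populated. The strength is
$\lambda=n_{57}\sigma_0f/4$, where $n_{57}$ is the \Fe{} density, $\sigma_0$ the
peak photon cross section and $f$ the recoil-free fraction.

With plasma frequency $\omega_p$ and electronic attenuation coefficient $\mu$,
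the field equations are
\begin{align}
(\nabla^2+\omega^2-\omega_p^2+i\omega\mu)\bm A&=-\nabla\times\bm M,\\
(\nabla^2+\omega^2-m_a^2)\,a&=\xi\,\nabla\cdot\bm M .
\label{eq:KG}
\end{align}
The axion travels along $z$. Its depletion is of order $\xi^2$ and can be
neglected. We write the transverse photon field as
$\bm B=i\omega\,\xi\,a\,\bm u(z)$, so that the conversion probability is
$\xi^2|\bm u|^2$. For a slowly varying envelope,
\begin{align}
\partial_z\bm u&=i\kappa\,\bm u+i\,[\chi\,(\bm u+\hat{\bm z})]_\perp ,
\label{eq:prop}\\
\kappa&=\frac{m_a^2-\omega_p^2}{2\omega_0}+\frac{i\mu}{2},
\label{eq:kappa}
\end{align}
with $\bm u=0$ at the entrance. If the lines are degenerate, $\chi$ is
proportional to the identity and nothing is converted.

Now take $\alpha$-iron magnetized in its own plane, along $\hat{\bm x}$. The two
$\Delta m=0$ lines have $\bm e_j\parallel\hat{\bm x}$ and do not couple to the
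axion. The other four have $\Delta m=s_j=\pm1$ and
$\bm e_j=\sqrt{w_j}\,(\hat{\bm y}+is_j\hat{\bm z})$. The Clebsch-Gordan
coefficients and the room-temperature hyperfine
splitting~\cite{Preston,Rohlsberger} give
\begin{equation}
\begin{array}{c|cccc}
x_j&-54.7&-8.65&+8.65&+54.7\\ \hline
w_j&3/8&1/8&1/8&3/8\\
s_j&-1&+1&-1&+1
\end{array}
\end{equation}
We set $\gamma_j=1$ for now and define $Y=x+i/2$. Then $\chi_{yy}=\chi_d$ and
$\chi_{yz}=-i\chi_m$, where
\begin{equation}
\chi_d=-\lambda\sum_j\frac{w_j}{Y-x_j},\qquad
\chi_m=-\lambda\sum_j\frac{s_jw_j}{Y-x_j}.
\label{eq:chidm}
\end{equation}
Only $u_y$ is generated, and it obeys $\partial_zu_y=iKu_y+\chi_m$ with
$K=\kappa+\chi_d$. Behind a foil of thickness $d$ it equals
\begin{equation}
F_1(x)=\chi_m\,\frac{e^{iKd}-1}{iK}.
\label{eq:F1}
\end{equation}
This includes nuclear reabsorption and re-emission to all orders.

We use $\sigma_0=2.46\times10^{-18}\,{\rm cm^2}$, which corresponds to an
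internal conversion coefficient of 8.56. We also take $f=0.77$, 95\,\%
enrichment, an iron density of $8.49\times10^{22}\,{\rm cm^{-3}}$ and the
tabulated optical constants~\cite{Rohlsberger,Henke}. Rounding $\lambda$ down,
\begin{align}
\lambda&=3.75\,\um^{-1},\qquad \mu=0.05\,\um^{-1},\nonumber\\
{\rm Re}\,\kappa&=\left[-0.54+1.76\times10^{-4}(m_a/{\rm eV})^2\right]\um^{-1}.
\label{eq:numbers}
\end{align}
Electronic refraction alone would dephase the photon within about $2\,\um$. A
few natural widths below each strong line, however, ${\rm Re}\,\chi_d$ cancels
${\rm Re}\,\kappa$. Some part of the solar line is therefore always phase
matched, without any tuning.

As a check of the normalization, Eq.~\eqref{eq:KG} gives an energy-integrated
axion absorption cross section
\begin{equation}
\int\sigma_a\,d\omega=\pi f\sigma_0\Gamma\,\Gamma_a/\Gamma_\gamma .
\label{eq:abs}
\end{equation}
Including the phonon sidebands amounts to $f\to1$. Averaging over a solar line
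with $T=1.2$\,keV then gives $1.5\times10^{-40}\,{\rm cm^2}$ at $g=10^{-7}$.
Ref.~\cite{Haxton26} finds $1.45\times10^{-40}\,{\rm cm^2}$ with slightly
different matrix elements.

\subsection{Upper limit on the yield}

The number of photons leaving a converter per unit area and time is $\Phi_a'W$,
with
\begin{equation}
W=2\pi\Gamma\xi^2U,\qquad U=\int\frac{dx}{2\pi}\,|\bm u_{\rm exit}(x)|^2 .
\end{equation}
Consider any planar stack used in transmission. Its composition, magnetization
direction, line positions and line widths may all depend on $z$. We claim that
\begin{equation}
U\le\max_z\,\frac{\lambda(z)}{\mu(z)} .
\label{eq:ceiling}
\end{equation}

To show this, we Fourier transform Eq.~\eqref{eq:prop} from $x$ to a
dimensionless time $\tau$. The flat axion spectrum becomes a pulse
$\delta(\tau)$. Introduce the nuclear amplitudes
$\psi_j=i\bm e_j^\dagger(\bm u+\hat{\bm z})/(x-x_j+i\gamma_j/2)$. All amplitudes
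vanish for $\tau<0$, and for $\tau>0$ they satisfy
\begin{align}
\partial_\tau\psi_j&=-(ix_j+\gamma_j/2)\psi_j+\bm e_j^\dagger\bm u,\\
\partial_z\bm u&=i\kappa\bm u-\lambda\sum_j(\bm e_j)_\perp\psi_j .
\end{align}
The pulse sets $\psi_j(0^+)=\bm e_j^\dagger\hat{\bm z}$. The sum rule in
Eq.~\eqref{eq:chi} then gives $\sum_j|\psi_j(0^+)|^2=1$ at every depth. The
exchange terms cancel in the combination
\begin{equation}
\partial_z|\bm u|^2+\lambda\,\partial_\tau\!\sum_j|\psi_j|^2
=-\mu|\bm u|^2-\lambda\sum_j\gamma_j|\psi_j|^2 .
\end{equation}
Integrate over $\tau>0$, and let $U(z)=\int|\bm u|^2d\tau$. By Parseval's
theorem this equals $U$ at the exit. Dropping the non-positive nuclear terms
leaves
\begin{equation}
\partial_zU\le\lambda-\mu U,\qquad U(0)=0 .
\end{equation}
Hence $U$ cannot grow past $\max(\lambda/\mu)$, which proves
Eq.~\eqref{eq:ceiling}.

For the iron of Eq.~\eqref{eq:numbers}, $\lambda/\mu=75$. Full enrichment and
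$f=1$ would raise this only to 104. We define the converter efficiency as
$\eta=U/75$, so that
\begin{align}
W&=1.02\times10^{-5}\,\eta\,g^2\ {\rm eV},\\
\Phi_a'W&=8.9\times10^{17}\,\eta\,g^4\ {\rm cm^{-2}s^{-1}} .
\label{eq:rate}
\end{align}

\section{Confronting existing bounds}
\label{sec:bounds}

We restrict the comparison to results that need only the nucleon coupling.
Solar energy loss requires $g\le1.89\times10^{-6}$~\cite{DiLuzio}. Resonant
absorption gives $g\lesssim3\times10^{-6}$ in \Fe~\cite{DerbinFe} and
$|g_{an}|\le8.4\times10^{-7}$ in $^{83}$Kr~\cite{DerbinKr}. The galactic
$^{23}$Na line probes mainly $g_{ap}$. There NEON has reached
$2.26\times10^{-6}$, or 29\,eV for the KSVZ axion~\cite{NEON}. Larger NaI arrays
are projected to reach about $3\times10^{-7}$, or 10\,eV~\cite{Haxton26}.

A new \Fe{} absorption experiment is ISAI~\cite{ISAI}. The
review~\cite{CaputoRaffelt} quotes a goal of $m_a\simeq3$\,eV for it, and below
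2\,eV for a future extension. We cannot reproduce these figures in the present
normalization. Equations~\eqref{eq:flux} and~\eqref{eq:abs}, with $f\to1$ and
after internal conversion, give
\begin{equation}
2.5\times10^{26}\,g^4\ \text{photons per gram of \Fe{} per year}.
\label{eq:incoh}
\end{equation}
A KSVZ axion of 3\,eV has $g=4.7\times10^{-8}$. Three photons would then need
more than 2\,kg\,yr with no losses at all, far beyond a table-top foil. We
therefore compare with absorption experiments through Eq.~\eqref{eq:incoh}.

Indirect bounds go further. Red giant cooling probes
$g\gtrsim10^{-7}$~\cite{HaxtonLee,Haxton26}. For freely escaping axions,
SN~1987A gives $g\lesssim1.1\times10^{-9}$~\cite{Carenza,DiLuzio}, which we will
not reach. At the larger couplings where axions are trapped in the supernova,
the exclusion is under debate. Ref.~\cite{Lella} finds this region closed,
whereas Ref.~\cite{Haxton26} finds parts of it open at couplings above about
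$10^{-7}$.

\section{Sensitivity estimates}
\label{sec:sens}

We place the converter across the sun-facing end of the bore. A transverse
fringe field of order 0.1\,T magnetizes it in its plane and barely changes the
33\,T hyperfine field. The axions pass through and can still convert in the
magnet, with probability $P_{a\to\gamma}$, downstream of all the iron.

The two amplitudes do not interfere after integration over energy. The magnet
amplitude is constant across the nuclear resonance. The converter amplitude is
analytic for ${\rm Im}\,x>0$ and falls as $x^{-2}$, because $\sum_js_jw_j=0$.
Its integral therefore vanishes. The number of signal events is
\begin{equation}
N_s=A\,t\,\epsilon_o\epsilon_d\left(\Phi_aP_{a\to\gamma}+\Phi_a'W\right),
\label{eq:signal}
\end{equation}
where $A$ is the aperture, $t$ the tracking time, and $\epsilon_{o,d}$ the
optics and detector efficiencies. The first term is the signal of
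Ref.~\cite{DiLuzio}. It is left intact, so the converter only enlarges the
accessible region.

\subsection{Converter configurations}

The simplest converter is a single foil with $d=10\,\um$.
Appendix~\ref{app:eta} shows from Eq.~\eqref{eq:F1} that
\begin{equation}
\eta\ge0.13\qquad\text{(foil, $m_a\le78$\,eV)} .
\label{eq:etafoil}
\end{equation}

A higher yield is obtained by interleaving $n$ thin iron layers with transparent
spacers, which act as the phase plates of Ref.~\cite{Flambaum}. Let a spacer
have thickness $d_s$, and let $\kappa_s$ be its value of Eq.~\eqref{eq:kappa}.
Summing over the layers gives
\begin{equation}
F_n=F_1\,\frac{1-Q^n}{1-Q},\qquad Q=e^{iKd+i\kappa_sd_s}.
\label{eq:Fn}
\end{equation}
We take $n=20$, $d=2\,\um$ and polyimide spacers, for which
$\omega_p=24.6$\,eV and $\mu=1.6\,{\rm cm^{-1}}$. The electronic phase per period
is $-2\pi$ for $d_s\simeq49\,\um$, and then
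$Q=\exp(i\chi_dd-0.054)$. Appendix~\ref{app:eta} gives
\begin{equation}
\eta\ge0.45\qquad\text{(laminate, $m_a\le1$\,eV)} .
\label{eq:etalam}
\end{equation}
The reach in $g$ scales as $\eta^{-1/4}$. By Eq.~\eqref{eq:ceiling}, no planar
stack of the same iron can improve on the laminate by more than a factor 1.23,
or on the plain foil by more than 1.67.

\subsection{Imaging and backgrounds}

The photons inherit the axion direction, so they form the same image of the
solar core as those from the magnet. No coherence across the aperture is needed,
and the foil can be tiled. Lateral variations on a scale $\ell$ spread the
photons by about $0.086\,{\rm nm}/\ell$. For $\ell\gtrsim1\,\um$ this is well
below the 0.7\,mrad radius of the source. Slow motion of the foil only shifts
the resonance within the solar line.

Real foils have somewhat broadened lines. For a Lorentzian width of
$1.5\,\Gamma$ and light axions, the bounds on $\eta$ become 0.094 for the foil
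and 0.44 for the laminate. The foil then loses less than 9\,\% in $g$.

Radiation from radioactivity or cosmic rays in the foil is nearly isotropic.
Only a fraction $2.5\times10^{-7}$ of it falls within 1\,mrad of the optical
axis. An emission of 0.1 photons per kg and second in the signal bin would add
less than 0.07 counts with the foil in IAXO. We assume that the converter is
cleaner than this and keep the detector backgrounds of Ref.~\cite{DiLuzio}. Any
such contribution can be measured while pointing away from the sun.

\subsection{Results (massless axions)}

We use four of the setups of Ref.~\cite{DiLuzio}, with their parameters
unchanged, and the statistical criterion of that paper. For $N_b$ expected
background events, the expected $p$-value is
\begin{equation}
\langle p\rangle=\sum_{l=0}^\infty{\cal P}(l;N_b)\sum_{k=0}^{l}{\cal P}(k;N_b+N_s),
\end{equation}
where $\cal P$ is the Poisson distribution. We require $\langle p\rangle<0.05$.
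Setting $g_{a\gamma}=0$ in Eq.~\eqref{eq:signal} gives the reach
\begin{equation}
g=\left[\frac{N_s}{8.9\times10^{17}\,{\rm cm^{-2}s^{-1}}\;
\eta\,A\,t\,\epsilon_o\epsilon_d}\right]^{1/4},
\end{equation}
which is listed in Tab.~\ref{tab:reach}.

\begin{table*}[t]
\begin{tabular}{l|cccc}
&BabyIAXO$_0$&BabyIAXO$_2$&IAXO$_{\rm b}$&IAXO$^+_{\rm b}$\\
&baseline&optimized optics&low background&low background\\ \hline\hline
$A$ [m$^2$]&0.77&0.38&2.3&3.9\\
$t$ [yr]&0.75&0.75&1.5&2.5\\
$\epsilon_o\epsilon_d$&0.00195&0.15&0.297&0.297\\
$N_b$&2.45&1.23&0.16&0.03\\
required $N_s$&5.7&4.8&3.4&3.1\\
foil mass [g]&62&31&185&313\\ \hline
$\geff$, foil ($\eta=0.13$)
&$6.1\times10^{-7}$&$2.4\times10^{-7}$&$9.8\times10^{-8}$&$7.4\times10^{-8}$\\
$\geff$, laminate ($\eta=0.45$)
&$4.5\times10^{-7}$&$1.7\times10^{-7}$&$7.2\times10^{-8}$&$5.4\times10^{-8}$\\
$\geff$, limit for planar stacks ($\eta=1$)
&$3.7\times10^{-7}$&$1.4\times10^{-7}$&$5.9\times10^{-8}$&$4.4\times10^{-8}$
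\end{tabular}
\caption{Projected sensitivity to the nucleon coupling alone. The labels and
instrument parameters are those of Ref.~\cite{DiLuzio}. $N_b$ is the product of
the background level, spot area, time and bin width given there. The laminate
contains four times as much iron as the foil.}
\label{tab:reach}
\end{table*}

Even the baseline BabyIAXO, whose optics are poor at this energy, goes a factor
3 below the solar bound. With the plain foil, BabyIAXO$_2$ gains a factor 8 and
IAXO$_{\rm b}$ a factor 19. The laminate in IAXO$^+_{\rm b}$ gains a factor 35.
All entries lie below the direct limits of Sec.~\ref{sec:bounds}.

With the foil, IAXO$_{\rm b}$ records $3.7\times10^{28}g^4$ events. By
Eq.~\eqref{eq:incoh}, this equals every photon emitted in a conventional
absorption experiment of 150 gram-years. Here they arrive on $1.2\,{\rm cm^2}$
of detector.

For comparison, the magnet of IAXO$_{\rm b}$ gives
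$N_s=1.0\times10^{38}(g_{a\gamma}g\,{\rm GeV})^2$ for massless axions. Its reach
is $g_{a\gamma}g=1.8\times10^{-19}\,{\rm GeV^{-1}}$. The foil is the more
sensitive channel for $g_{a\gamma}<1.9\times10^{-12}\,{\rm GeV^{-1}}$, where the
Primakoff background is negligible.

\subsection{Effects of a finite axion mass}

In an evacuated magnet of length $L$, the conversion probability is suppressed
by at least $(m_a^2L/4\omega_0)^{-2}$. Take
$g_{a\gamma}\le6.6\times10^{-11}\,{\rm GeV^{-1}}$, the globular cluster
bound~\cite{Ayala}. The magnet of IAXO$_{\rm b}$ then probes at best
\begin{equation}
g\simeq4.9\times10^{-6}\,(m_a/{\rm eV})^2 .
\end{equation}
By Eq.~\eqref{eq:etafoil}, the foil entries of Tab.~\ref{tab:reach} hold
unchanged up to 78\,eV. The foil is therefore better for every allowed photon
coupling once $m_a>0.14$\,eV. At 1\,eV it is better by at least a factor 50.

This brings QCD axions within reach. The branching ratios of
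Ref.~\cite{DiLuzio} correspond to $|g|=1.58\times10^{-8}\,m_a/{\rm eV}$ for the
KSVZ model. At the most favorable $\tan\beta$, this is multiplied by 2.11 in the
DFSZ model and by 7.75 in the non-universal M1 model. The smallest masses probed
with the plain foil are, in eV,
\begin{equation}
\begin{array}{l|ccc}
&{\rm KSVZ}&{\rm DFSZ}&{\rm M1}\\ \hline
{\rm BabyIAXO}_2&15&7.1&1.9\\
{\rm IAXO}_{\rm b}&6.2&2.9&0.8\\
{\rm IAXO}^+_{\rm b}&4.7&2.2&0.6
\end{array}
\end{equation}
The coverage is continuous from there up to 78\,eV or the solar bound, whichever
comes first. The KSVZ column is uncertain because of a cancellation in $g$. With
the inputs of Ref.~\cite{Haxton26}, it would be about 1.6 times higher.

\section{Discussion and conclusion}
\label{sec:concl}

A magnetized \Fe{} foil makes a helioscope sensitive to the axion-nucleon
coupling by itself. The projections of Ref.~\cite{DiLuzio} are preserved and are
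extended to vanishing photon coupling and to masses of tens of eV. The reach of
$(5\text{--}10)\times10^{-8}$ for IAXO and IAXO+ is an order of magnitude or
more beyond the existing direct limits. It is also below the projection for NaI
arrays, which probe a complementary combination of couplings.

The converter needs no high-field magnet, so any sun-tracking X-ray telescope
could use it. If a line were seen, removing the foil would separate the two
terms of Eq.~\eqref{eq:signal}. When both are measurable, they determine $\geff$
and $g_{a\gamma}$ from the line alone.

These results are projections. They inherit the optics and detector assumptions
of Ref.~\cite{DiLuzio}. The radiopurity of the converter and the spacer
tolerances of the laminate remain to be established. The sensitivity also stays
well above the SN~1987A cooling bound, and Eq.~\eqref{eq:ceiling} shows that a
better planar converter cannot close this gap. What the foil offers is a
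laboratory test that does not rely on supernova modeling, including in the range
of couplings where that modeling is disputed.

\appendix
\section{Converter efficiencies}
\label{app:eta}

A lower bound on $U$ follows from the amplitude at two complex detunings. By
causality, $F(\zeta)=\int_0^\infty u_y(\tau)e^{i\zeta\tau}d\tau$ for
${\rm Im}\,\zeta>0$. Choose $\zeta_1$ and $\zeta_2$ with the same imaginary part
$h>0$. The functions $\sqrt{2h}\,e^{i\zeta_k\tau}$ have unit norm on $\tau>0$,
and their overlap has modulus $\rho=2h/|\zeta_1-\zeta_2^*|$. The largest
eigenvalue of their Gram matrix is $1+\rho$. Therefore
\begin{equation}
U\ge\frac{2h}{1+\rho}\left(|F(\zeta_1)|^2+|F(\zeta_2)|^2\right).
\label{eq:bessel}
\end{equation}
Table~\ref{tab:points} lists the points, as $Y=\zeta+i/2$, together with the
values from Eqs.~\eqref{eq:chidm}, \eqref{eq:F1} and~\eqref{eq:Fn}. All four
lines are included. Lengths are in $\um$ throughout.

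\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
&$Y$&$\chi_d$&$|\chi_m|^2$&$|F|^2$\\ \hline\hline
I&$52.1+1.4i$&$0.3876+0.2265i$&0.2405&2.779\\
&$-57.7+1.4i$&$0.4140+0.1802i$&0.1690&2.734\\ \hline
II&$51.7+3.5i$&$0.1668+0.2334i$&0.0994&1.072\\
&$-57.7+3.5i$&$0.2276+0.2331i$&0.0870&0.811\\ \hline
III&$31+7.5i$&$0.00739+0.02698i$&0.006162&1.501\\
&$-31+7.5i$&$-0.00739+0.02698i$&0.006162&1.493
\end{tabular}
\caption{Inputs to Eq.~\eqref{eq:bessel}. I: foil at ${\rm Re}\,\kappa=-0.54$.
II: foil at ${\rm Re}\,\kappa=0$. III: laminate at $m_a=0$.}
\label{tab:points}
\end{table}

\emph{Foil.} At fixed $Y$, the axion mass enters only through ${\rm Re}\,K$. We
have
\begin{equation}
\frac{|F_1|^2}{|\chi_m|^2}=\int_0^d\!\!\int_0^d
e^{-(z+z'){\rm Im}K}\cos[(z-z'){\rm Re}K]\,dz\,dz' .
\end{equation}
This decreases with $|{\rm Re}\,K|$ as long as $|{\rm Re}\,K|\,d\le\pi$, which
holds in both ranges below.

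For $-0.54\le{\rm Re}\,\kappa\le-0.29$ we use pair I. At both points
$|{\rm Re}\,K|$ is largest at $-0.54$. With $h=0.9$ and $\rho=0.0164$, we find
$U\ge9.76$.

For $-0.29\le{\rm Re}\,\kappa\le0$ we use pair II, for which the worst case is
${\rm Re}\,\kappa=0$. With $h=3$ and $\rho=0.0548$, we find $U\ge10.7$.

For real $x$, $\chi_d(-x)=-\chi_d(x)^*$ and $\chi_m(-x)=\chi_m(x)^*$, so $U$ is
even in ${\rm Re}\,\kappa$. Hence $\eta\ge9.76/75>0.13$ for all
$|{\rm Re}\,\kappa|\le0.54$. By Eq.~\eqref{eq:numbers} this covers
$m_a\le78$\,eV.

\emph{Laminate.} At the points III, $|F_1/\chi_m|^2$ equals 3.280 and 3.262.
Moreover $Q=\exp(-0.10795\pm0.01477i)$, so that
$|(1-Q^{20})/(1-Q)|^2=74.3$. With $h=7$ and $\rho=0.2203$, we find $U\ge34.3$.

A mass of up to 1\,eV adds at most 0.009 to $\arg Q$. The geometric factor
decreases with $|\arg Q|$ in this range. It stays above 73.5 at the first point
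and does not drop at the second, while $|F_1|$ does not decrease. Thus $U>34$
and $\eta>0.45$.

\emph{Broadening.} For a common Lorentzian width $\gamma\Gamma$, the amplitude is
the same function of $Y=\zeta+i\gamma/2$. The table still applies, with
$h={\rm Im}\,Y-\gamma/2$. For $\gamma=1.5$, pairs I and III give $U\ge7.08$ and
$U\ge33.3$, or $\eta\ge0.094$ and $\eta\ge0.44$.

\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. \textbf{38}, 1440 (1977).
\bibitem{WW} S.~Weinberg, Phys. Rev. Lett. \textbf{40}, 223 (1978);
F.~Wilczek, \emph{ibid.} \textbf{40}, 279 (1978).
\bibitem{HaxtonLee} W.~C.~Haxton and K.~Y.~Lee, Phys. Rev. Lett. \textbf{66}, 2557 (1991).
\bibitem{Moriyama} S.~Moriyama, Phys. Rev. Lett. \textbf{75}, 3222 (1995).
\bibitem{Sikivie} P.~Sikivie, Phys. Rev. Lett. \textbf{51}, 1415 (1983).
\bibitem{CAST} CAST Collaboration, JCAP \textbf{12} (2009) 002, arXiv:0906.4488.
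\bibitem{DiLuzio} L.~Di Luzio \emph{et al.}, Eur. Phys. J. C \textbf{82}, 120 (2022),
arXiv:2111.06407.
\bibitem{NuSTAR} T.~Zanzarella \emph{et al.}, arXiv:2605.26265.
\bibitem{XSM} T.~Kumar and N.~Nath, arXiv:2605.24121.
\bibitem{DerbinFe} A.~V.~Derbin \emph{et al.}, Phys. At. Nucl. \textbf{74}, 596 (2011).
\bibitem{Flambaum} V.~V.~Flambaum, I.~B.~Samsonov, H.~B.~Tran Tan and D.~Budker,
arXiv:1805.01793.
\bibitem{TranTan} H.~B.~Tran Tan, V.~V.~Flambaum, I.~B.~Samsonov, Y.~V.~Stadnik and
D.~Budker, arXiv:1803.09388.
\bibitem{NFS} M.~Blume and O.~C.~Kistner, Phys. Rev. \textbf{171}, 417 (1968);
Yu.~Kagan, A.~M.~Afanas'ev and V.~G.~Kohn, J. Phys. C \textbf{12}, 615 (1979);
J.~P.~Hannon and G.~T.~Trammell, Hyperfine Interact. \textbf{123/124}, 127 (1999).
\bibitem{Rohlsberger} R.~R\"ohlsberger, \emph{Nuclear Condensed Matter Physics with
Synchrotron Radiation} (Springer, 2004).
\bibitem{Avignone} F.~T.~Avignone \emph{et al.}, JCAP \textbf{01} (2018) 021.
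\bibitem{Preston} R.~S.~Preston, S.~S.~Hanna and J.~Heberle, Phys. Rev. \textbf{128},
2207 (1962).
\bibitem{Henke} B.~L.~Henke, E.~M.~Gullikson and J.~C.~Davis, At. Data Nucl. Data
Tables \textbf{54}, 181 (1993).
\bibitem{Haxton26} W.~C.~Haxton, X.~Liu, A.~Ray and E.~Rule, arXiv:2604.26004.
\bibitem{DerbinKr} A.~V.~Derbin \emph{et al.}, arXiv:1711.03354.
\bibitem{NEON} S.~H.~Lee \emph{et al.} (NEON Collaboration), arXiv:2612.04861.
\bibitem{ISAI} T.~Ikeda \emph{et al.}, SciPost Phys. Proc. \textbf{12}, 041 (2023).
\bibitem{CaputoRaffelt} A.~Caputo and G.~Raffelt, arXiv:2401.13728.
\bibitem{Carenza} P.~Carenza \emph{et al.}, JCAP \textbf{10} (2019) 016.
\bibitem{Lella} A.~Lella \emph{et al.}, Phys. Rev. D \textbf{109}, 023001 (2024).
\bibitem{Ayala} A.~Ayala \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 191302 (2014).
\end{thebibliography}

\end{document}
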